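\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[A short proof of free product pair rigidity]{A short proof of free product pair rigidity\\ in von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ueda's theorem that a finite free product of copies of the amenable type III$_1$ factor with weakly mixing states, together with its free product state, determines its free components. The proof needs neither ultraproducts nor intertwining techniques.
\end{abstract}
\maketitle

\section{Introduction}

A Kurosh-type theorem recovers the components of a free product von Neumann algebra from the algebra itself. The theorems of this kind in \cite{Oz06,IPP,HU} rely on non-amenability of the components. Ueda \cite{Ueda} discovered that amenable components can also be recovered, provided that their states are weakly mixing and that the free product state is kept as part of the data. The purpose of this note is to give an elementary proof of his result.

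\medskip
Denote by $R_\infty$ the amenable type III$_1$ factor with separable predual, and let $\varphi_1,\dots,\varphi_m$ and $\psi_1,\dots,\psi_n$ be weakly mixing faithful normal states on it. (The definition is recalled in section 3.) Put
\[
(M,\varphi):=\bigstar_{i=1}^m(R_\infty,\varphi_i),\qquad (N,\psi):=\bigstar_{j=1}^n(R_\infty,\psi_j),
\]
with canonical embeddings $\lambda_i^M:R_\infty\to M$ and $\lambda_j^N:R_\infty\to N$. For a $*$-isomorphism $\pi$ we write $\pi_*(\varphi):=\varphi\circ\pi^{-1}$.

\begin{theorem}[{Ueda \cite[Theorem 1]{Ueda}}]\label{T1}
Let $\pi:M\to N$ be a $*$-isomorphism with $\pi_*(\varphi)=\psi$. Then $m=n$, and exactly one permutation $\kappa\in\mathfrak S_m$ satisfies $\pi(\lambda_i^M(R_\infty))=\lambda^N_{\kappa(i)}(R_\infty)$ for all $i$. The automorphisms $\pi_i:=(\lambda^N_{\kappa(i)})^{-1}\circ\pi\circ\lambda_i^M$ of $R_\infty$ satisfy $(\pi_i)_*(\varphi_i)=\psi_{\kappa(i)}$.

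Conversely, suppose that $m=n$, and let $\kappa\in\mathfrak S_m$ and $\pi_i\in\mathrm{Aut}(R_\infty)$ satisfy $(\pi_i)_*(\varphi_i)=\psi_{\kappa(i)}$ for all $i$. Then there is a unique $*$-isomorphism $\pi:M\to N$ with $\pi\circ\lambda_i^M=\lambda^N_{\kappa(i)}\circ\pi_i$ for all $i$, and it satisfies $\pi_*(\varphi)=\psi$.

Thus $(M,\varphi)\cong(N,\psi)$ precisely when $m=n$ and, after reordering, $(R_\infty,\varphi_i)\cong(R_\infty,\psi_i)$ for all $i$.
\end{theorem}

The theorem follows quickly from the next proposition, which describes the free components in terms of the pair $(M,\varphi)$ alone.

\begin{proposition}\label{P2}
Let $(M,\varphi)=\bigstar_{i=1}^m(M_i,\varphi_i)$ be a free product of von Neumann algebras with weakly mixing faithful normal states. If an amenable von Neumann subalgebra $Q\subseteq M$ is globally invariant under $\sigma^\varphi$, then $Q\subseteq M_i$ for some $i$.
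\end{proposition}

Here is the idea. Amenability extends the conditional expectation $E_Q$ to a completely positive map on $B(L^2(M))$, which can be taken to be equivariant for the modular group. By weak mixing, such a map annihilates the projection onto the words that begin with any one given letter. A reduced word of length at least two is a sum of two operators, each having such a projection as a factor. So $E_Q$ annihilates all these words, and $Q$ lies in $M_1+\cdots+M_m$. Being an algebra, it then lies in a single $M_i$.

The proof in \cite{Ueda} establishes an asymptotic orthogonality property in the ultrapower of $M$ and a type III version of Popa's intertwining criterion. It then uses results on relative commutants in free products to obtain unitary conjugacy of the components, and a second weak mixing argument to remove the conjugating unitaries. Proposition \ref{P2} gives an actual inclusion, and none of these steps is needed. Nor do we need central sequences or the hyperfiniteness of $R_\infty$.

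\medskip
Several ideas come from earlier work. The closest argument is Boutonnet and Houdayer's proof of amenable absorption \cite{BH18}, which follows the central state method of Boutonnet--Carderi \cite{BC} (see also \cite{Oz15}). There, too, a non-normal expectation onto $Q$ vanishes on certain projections and therefore, by a ping-pong identity in the style of Powers \cite{Powers}, on certain words. In \cite{BH18} the vanishing comes from the hypothesis that $Q\cap M_1$ is large, which is not available here. We derive it instead from equivariance, for the smaller projections attached to single letters. Weak mixing was used to locate modular invariant amenable subalgebras of free Araki--Woods factors in \cite{HR,BH16}, by means of central sequences. Convex sets of hypertraces were used to study invariant amenable subalgebras of group von Neumann algebras in \cite{AHO}. Finally, the idea of passing through $M_1+\cdots+M_m$ is Ueda's, and so is the multiplication argument that leads from there to one summand; he applies them to a relative commutant in the ultrapower \cite[proof of Lemma 7]{Ueda}.

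\medskip
Subalgebras are unital, and ucp means unital completely positive. Besides the construction of free products, we use the following standard facts.
\begin{itemize}
\item[(a)] The modular group of a free product state restricts to the modular group of the given state on each component \cite{Barnett,Dykema}.
\item[(b)] If $Q\subseteq M$ is globally invariant under $\sigma^\varphi$, there is a unique $\varphi$-preserving normal conditional expectation $E_Q:M\to Q$ \cite[Theorem IX.4.2]{Takesaki}. It commutes with $\sigma^\varphi$ and induces the orthogonal projection of $L^2(M,\varphi)$ onto $L^2(Q,\varphi)$.
\item[(c)] Amenability of $Q$ means injectivity: every ucp map from a unital $C^*$-subalgebra of $B(H)$ into $Q$ extends to a ucp map $B(H)\to Q$.
\item[(d)] A commuting family of continuous affine self-maps of a non-empty compact convex subset of a locally convex space has a common fixed point (Markov--Kakutani).
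\end{itemize}

\section{A ping-pong identity for reduced words}

Let $(M,\varphi)=\bigstar_{i=1}^m(M_i,\varphi_i)$ be any free product with respect to faithful normal states. We regard the $M_i$ as subalgebras of $M$, and let $M$ act on its GNS space $H$, with cyclic and separating vector $\xi$. Put $M_i^\circ:=M_i\cap\operatorname{Ker}\varphi$ and $H_i^\circ:=\overline{M_i^\circ\xi}$. A \emph{reduced word} of length $k$ is a product $w=a_1\cdots a_k$ with $a_s\in M_{i_s}^\circ$ and $i_s\neq i_{s+1}$. By construction \cite[Chapter 1]{VDN},
\begin{equation}\label{Eq1}
H=\mathbb C\xi\oplus\bigoplus_{k\geq1}\ \bigoplus_{i_1\neq i_2\neq\cdots\neq i_k}H_{i_1}^\circ\otimes\cdots\otimes H_{i_k}^\circ,
\qquad w\xi=a_1\xi\otimes\cdots\otimes a_k\xi .
\end{equation}
Let $K_i$ be the sum of $\mathbb C\xi$ and all the summands with $i_1\neq i$. Identifying $\eta\otimes\xi$ with $\eta$, we have $K_i^\perp=H_i^\circ\otimes K_i$ and
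\begin{equation}\label{Eq2}
a\zeta=a\xi\otimes\zeta\qquad(a\in M_i^\circ,\ \zeta\in K_i).
\end{equation}
For $a\in M_i^\circ$, let $p_a\in B(H)$ be the projection onto $\mathbb Ca\xi\otimes K_i$, the closed span of the words whose first letter is $a$.

\begin{lemma}\label{L3}
If $w=a_1\cdots a_k$ is a reduced word of length $k\geq2$, then
\[
(1-p_{a_1})\,w\,(1-p_{a_k^*})=0 .
\]
\end{lemma}

\begin{proof}
Put $b:=a_2\cdots a_k$, and let $r$ be the projection onto $K_{i_1}$. By \eqref{Eq2}, $(1-p_{a_1})a_1r=0$. Any $\zeta\in K_{i_1}^\perp$ belongs to $K_{i_2}$, because $i_2\neq i_1$. Repeated use of \eqref{Eq2} therefore gives
\[
b^*\zeta=a_k^*\xi\otimes\cdots\otimes a_2^*\xi\otimes\zeta\in p_{a_k^*}H .
\]
Thus $(1-p_{a_k^*})b^*(1-r)=0$, that is, $(1-r)b(1-p_{a_k^*})=0$. Now write $w=a_1rb+a_1(1-r)b$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

We keep the notation of section 2, and define unitaries $U_t$ on $H$ by $U_tx\xi:=\sigma_t^\varphi(x)\xi$. By (a), $U_t$ preserves each $H_i^\circ$ and acts as $U_t\otimes\cdots\otimes U_t$ on each tensor product in \eqref{Eq1}. The state $\varphi_i$ is \emph{weakly mixing} if, for every finite set $\Omega\subset H_i^\circ$ and every $\varepsilon>0$, there is $t\in\mathbb R$ with $|(U_t\eta\,|\,\zeta)|<\varepsilon$ for all $\eta,\zeta\in\Omega$. In that case the commuting unitaries $U_t$ have no common eigenvector in $H_i^\circ$, and hence no non-zero finite dimensional invariant subspace there.

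Let $Q\subseteq M$ be as in Proposition \ref{P2}.

\begin{lemma}\label{L4}
There is a ucp map $\Theta:B(H)\to Q$ that extends $E_Q$ and satisfies $\Theta(p_a)=0$ for all $i$ and all $a\in M_i^\circ$.
\end{lemma}

\begin{proof}
The set $\mathcal E$ of ucp maps $B(H)\to Q$ extending $E_Q$ is non-empty by (c). It is convex, and compact for pointwise $\sigma$-weak convergence. Since $E_Q$ commutes with $\sigma^\varphi$, the commuting continuous affine maps
\[
\Theta\mapsto\sigma_{-t}^\varphi\circ\Theta\circ\operatorname{Ad}U_t\qquad(t\in\mathbb R)
\]
preserve $\mathcal E$. By (d) they have a common fixed point $\Theta$. The state $\mu:=\varphi\circ\Theta$ on $B(H)$ is then invariant under every $\operatorname{Ad}U_t$.

Fix $i$. For a compact operator $T$ on $H_i^\circ$, regard $T\otimes1$ as an operator on $H$ that vanishes on $K_i$. The positive functional $T\mapsto\mu(T\otimes1)$ has the form $\operatorname{Tr}(D\,\cdot\,)$ for a unique positive trace class operator $D$ on $H_i^\circ$. Since $U_t(T\otimes1)U_t^*=(U_tTU_t^*)\otimes1$, the invariance of $\mu$ shows that $D$ commutes with the restrictions of the $U_t$ to $H_i^\circ$. An eigenspace of $D$ for a non-zero eigenvalue would be finite dimensional and invariant, contrary to weak mixing. Hence $D=0$.

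For $a\in M_i^\circ$ we have $p_a=e\otimes1$, where $e$ is the projection onto $\mathbb Ca\xi$. So $\varphi(\Theta(p_a))=\operatorname{Tr}(De)=0$, and $\Theta(p_a)=0$ because $\varphi$ is faithful.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
Take $\Theta$ from Lemma \ref{L4}. For $T\in B(H)$, the Schwarz inequality gives
\[
\Theta(Tp_a)^*\Theta(Tp_a)\leq\Theta(p_aT^*Tp_a)\leq\|T\|^2\Theta(p_a)=0 .
\]
So $\Theta(Tp_a)=0$ and, by taking adjoints, $\Theta(p_aT)=0$ for all $T$. If $w=a_1\cdots a_k$ is a reduced word of length $k\geq2$, then Lemma \ref{L3} yields
\[
E_Q(w)=\Theta(w)=\Theta(p_{a_1}w)+\Theta\big((1-p_{a_1})\,w\,p_{a_k^*}\big)=0 .
\]
Thus $Q\xi$ is orthogonal to all such $w\xi$, which by \eqref{Eq1} means that
\begin{equation}\label{Eq3}
Q\xi\subseteq\mathbb C\xi\oplus H_1^\circ\oplus\cdots\oplus H_m^\circ .
\end{equation}

Put $Q^\circ:=Q\cap\operatorname{Ker}\varphi$. For $x\in Q^\circ$, let $x_i:=E_{M_i}(x)\in M_i^\circ$, so that $x_i\xi$ is the component of $x\xi$ in $H_i^\circ$. As $\xi$ is separating, \eqref{Eq3} gives $x=x_1+\cdots+x_m$. Hence, for $x,y\in Q^\circ$,
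\[
xy\xi=\sum_ix_iy_i\xi+\sum_{i\neq j}x_i\xi\otimes y_j\xi .
\]
The left-hand side and the first sum lie in $\mathbb C\xi\oplus H_1^\circ\oplus\cdots\oplus H_m^\circ$. The remaining terms lie in distinct summands of length two in \eqref{Eq1}, so $x_i\xi\otimes y_j\xi=0$ whenever $i\neq j$. If $Q=\mathbb C1$ there is nothing to prove. Otherwise choose $x\in Q^\circ$ and $i$ with $x_i\neq0$. Then $y_j=0$ for all $y\in Q^\circ$ and all $j\neq i$, and therefore $Q\subseteq M_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Write $M_i:=\lambda_i^M(R_\infty)$ and $N_j:=\lambda_j^N(R_\infty)$. Since $\pi_*(\varphi)=\psi$, the isomorphism $\pi$ intertwines $\sigma^\varphi$ and $\sigma^\psi$. So $\pi(M_i)\subseteq N$ and $\pi^{-1}(N_j)\subseteq M$ are amenable and globally invariant under the respective modular groups. Proposition \ref{P2} provides indices $\kappa(i)$ and $\nu(j)$ with
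\[
\pi(M_i)\subseteq N_{\kappa(i)},\qquad \pi^{-1}(N_j)\subseteq M_{\nu(j)} .
\]
In particular,
\[
M_i\subseteq\pi^{-1}(N_{\kappa(i)})\subseteq M_{\nu(\kappa(i))} .
\]
Distinct free components intersect in $\mathbb C1$ by \eqref{Eq1}, and $M_i\neq\mathbb C1$. Hence $\nu(\kappa(i))=i$ and $\pi(M_i)=N_{\kappa(i)}$. By symmetry $\kappa(\nu(j))=j$, so $m=n$ and $\kappa$ is a permutation. It is unique because the $N_j$ are distinct. Each $\pi_i$ is now a well-defined automorphism, and
\[
\psi_{\kappa(i)}\circ\pi_i=\psi\circ\pi\circ\lambda_i^M=\varphi\circ\lambda_i^M=\varphi_i .
\]

Conversely, let $\kappa$ and the $\pi_i$ be given. Each $\pi_i$ induces a unitary $L^2(R_\infty,\varphi_i)\to L^2(R_\infty,\psi_{\kappa(i)})$ that matches the cyclic vectors. Applied letter by letter in \eqref{Eq1}, these define a unitary $V:L^2(M,\varphi)\to L^2(N,\psi)$ that matches the cyclic vectors and satisfies $V\lambda_i^M(a)V^*=\lambda^N_{\kappa(i)}(\pi_i(a))$. Then $\pi:=\operatorname{Ad}V$ has the required properties. It is unique, since $*$-isomorphisms are normal and the $M_i$ generate $M$. The last assertion of the theorem follows from the first two.
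\end{proof}

\section{Concluding Remarks}

The proof of Theorem \ref{T1} used only that the components are amenable and different from $\mathbb C1$, and that their states are weakly mixing. The modular group can also be replaced by an arbitrary group $G$ of symmetries. Let $\alpha^{(i)}:G\curvearrowright M_i$ be $\varphi_i$-preserving actions with free product action $\alpha:G\curvearrowright M$, and put $U_gx\xi:=\alpha_g(x)\xi$. Weak mixing of $\alpha^{(i)}$ is defined as in section 3; it says that $U_g\to0$ weakly on $H_i^\circ$ along some net in $G$.

\begin{proposition}\label{P5}
Assume that every $\alpha^{(i)}$ is weakly mixing. Let $Q\subseteq M$ be an amenable, globally $\alpha$-invariant von Neumann subalgebra with a $\varphi$-preserving normal conditional expectation $E_Q$. Then $Q\subseteq M_i$ for some $i$.
\end{proposition}

\begin{proof}
Only Lemma \ref{L4} needs a new proof. By uniqueness, $E_Q$ commutes with $\alpha$. So the compact set $\mathcal E$ is preserved by $\Theta\mapsto\Theta^g:=\alpha_g^{-1}\circ\Theta\circ\operatorname{Ad}U_g$. Let $\mathcal E_i$ consist of those $\Theta\in\mathcal E$ with $\Theta(p_a)=0$ for all $a\in M_i^\circ$. This set is closed, and it is invariant because $U_gp_aU_g^*=p_{\alpha_g(a)}$.

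Fix any $\Theta\in\mathcal E$ and any $i$, and define the trace class operator $D$ on $H_i^\circ$ from $\varphi\circ\Theta$ as before. For $a\in M_i^\circ$ with $\|a\xi\|=1$,
\[
\varphi(\Theta^g(p_a))=(DU_ga\xi\,|\,U_ga\xi).
\]
Since $D$ is compact, this tends to $0$ along a net on which $U_g\to0$ weakly on $H_i^\circ$. Any cluster point of the corresponding net $(\Theta^g)$ lies in $\mathcal E_i$, and also in every $\mathcal E_j$ that contains $\Theta$. Doing this for $i=1,\dots,m$ in turn produces an element of $\mathcal E_1\cap\cdots\cap\mathcal E_m$.
\end{proof}

For example, let $\alpha^{(1)},\dots,\alpha^{(m)}$ be weakly mixing actions of any group on the amenable type II$_1$ factor $R$. An automorphism of the II$_1$ factor $R^{\star m}$ preserves the trace. If it commutes with the free product action, then it permutes the free components, by Proposition \ref{P5} and the first paragraph of the proof of Theorem \ref{T1}. For identical actions of a countable amenable group, this is \cite[Proposition 10]{Ueda}.

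\begin{thebibliography}{99}

\bibitem{AHO} T.~Amrutam, Y.~Hartman and H.~Oppelmayer, On the amenable subalgebras of group von Neumann algebras, \emph{J. Funct. Anal.} \textbf{288} (2025); arXiv:2309.10494.

\bibitem{Barnett} L.~Barnett, Free product von Neumann algebras of type III, \emph{Proc. Amer. Math. Soc.} \textbf{123} (1995), 543--553.

\bibitem{BC} R.~Boutonnet and A.~Carderi, Maximal amenable von Neumann subalgebras arising from maximal amenable subgroups, \emph{Geom. Funct. Anal.} \textbf{25} (2015), 1688--1705.

\bibitem{BH16} R.~Boutonnet and C.~Houdayer, Structure of modular invariant subalgebras in free Araki--Woods factors, \emph{Anal. PDE} \textbf{9} (2016), 1989--1998.

\bibitem{BH18} R.~Boutonnet and C.~Houdayer, Amenable absorption in amalgamated free product von Neumann algebras, \emph{Kyoto J. Math.} \textbf{58} (2018), 583--593.

\bibitem{Dykema} K.~Dykema, Factoriality and Connes' invariant $T(M)$ for free products of von Neumann algebras, \emph{J. Reine Angew. Math.} \textbf{450} (1994), 159--180.

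\bibitem{HR} C.~Houdayer and S.~Raum, Asymptotic structure of free Araki--Woods factors, \emph{Math. Ann.} \textbf{363} (2015), 237--267.

\bibitem{HU} C.~Houdayer and Y.~Ueda, Rigidity of free product von Neumann algebras, \emph{Compos. Math.} \textbf{152} (2016), 2461--2492.

\bibitem{IPP} A.~Ioana, J.~Peterson and S.~Popa, Amalgamated free products of weakly rigid factors and calculation of their symmetry groups, \emph{Acta Math.} \textbf{200} (2008), 85--153.

\bibitem{Oz06} N.~Ozawa, A Kurosh-type theorem for type II$_1$ factors, \emph{Int. Math. Res. Not.} (2006), Art.\ ID 97560.

\bibitem{Oz15} N.~Ozawa, A remark on amenable von Neumann subalgebras in a tracial free product, \emph{Proc. Japan Acad. Ser. A Math. Sci.} \textbf{91} (2015), 104.

\bibitem{Powers} R.~T.~Powers, Simplicity of the $C^*$-algebra associated with the free group on two generators, \emph{Duke Math. J.} \textbf{42} (1975), 151--156.

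\bibitem{Takesaki} M.~Takesaki, \emph{Theory of Operator Algebras II}, Encyclopaedia Math. Sci. 125, Springer, 2003.

\bibitem{Ueda} Y.~Ueda, A free product pair rigidity result in von Neumann algebras, \emph{J. Noncommut. Geom.} \textbf{13} (2019), 587--607; arXiv:1610.01842. (Statement numbers refer to the arXiv version.)

\bibitem{VDN} D.~Voiculescu, K.~Dykema and A.~Nica, \emph{Free Random Variables}, CRM Monograph Series 1, Amer. Math. Soc., 1992.

\end{thebibliography}

\end{document}
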